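\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\spn}{\mathrm{span}}

\title{Exponentially Many EA-Inequivalent APN Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in every odd dimension $n\geq 9$ divisible by $3$, there are more than $\frac{3}{7n}2^{2n/3}$ pairwise EA-inequivalent APN permutations. To our knowledge, the best previous lower bounds were linear in $n$. Our permutations are explicit, almost bent and of algebraic degree $4$. They have the form $(F^{-1}+L)^{-1}$, where $F$ is a triprojective APN permutation and $L$ is linear of rank $2$, and we count their EA-classes exactly. If $9\nmid n$, we prove that no other linear map of rank $1$ or $2$ yields a permutation. We also solve a problem of Beierle, Carlet, Leander and Perrin on the two quadratic APN permutations $F_0$ and $F_1$ in dimension $9$. Their CCZ-classes consist of exactly $27$ and $28$ EA-classes, and in both cases exactly $13$ of these contain permutations.
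\end{abstract}

\section{Introduction}

An S-box in a substitution-permutation network has to be invertible, and it resists differential attacks best if it is almost perfect nonlinear (APN). Few functions are known to meet both requirements. Up to CCZ-equivalence, they come from the following sources.
\begin{enumerate}
\item The APN power functions in odd dimension.
\item The binomials of Budaghyan, Carlet and Leander~\cite{BCL}, in odd dimensions divisible by $3$ but not by $9$.
\item The permutation in dimension $6$ of Browning, Dillon, McQuistan and Wolfe~\cite{BDMW}.
\item The triprojective permutations of G\"olo\u{g}lu and K\"olsch~\cite{GK}, in dimension $3m$ with $m$ odd. They include the families of Li and Kaleyski~\cite{LK} and of Bartoli and St\u{a}nic\u{a}~\cite{BS}. For $m=3$ they give the two permutations $F_0$ and $F_1$ found by Beierle and Leander~\cite{BL}.
\end{enumerate}
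The number of inequivalent APN \emph{functions} is known to grow exponentially in even dimension~\cite{KZ2}. Nothing comparable was known for permutations. The list above provides $O(n)$ CCZ-classes in dimension $n$. In particular, Ma, Liu and Huang~\cite{MLH} showed that the triprojective family has only $\varphi(m)$ classes, in spite of its three free coefficients.

One may also look inside a CCZ-class. For the inverse function, this gives nothing new~\cite{Kol}. For Gold permutations with $3\mid n$, Budaghyan~\cite{Bud} found a third EA-class containing permutations, besides those of the function and its inverse; see also~\cite{CL}. Beierle, Carlet, Leander and Perrin~\cite{BCLP} then found by computer at least $6$ such classes for $F_0$ and at least $8$ for $F_1$, and they knew of no earlier example with more than three. They asked for the exact numbers, and for an explanation of how these permutations arise from EA transformations and inversion.

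\subsection{Our Contribution and Results}

We show that the phenomenon observed in~\cite{BCLP} is the beginning of an exponential growth. For odd $m\geq 3$, put
\begin{equation}\label{eq:N}
N_m=\frac{1}{7m}\sum_{d\mid m}\varphi(m/d)\,f_m(d),\qquad
f_m(d)=\begin{cases}4^d+2^d+1+18\,[3\mid d]&\text{if }7\nmid m/d,\\ 21\,[3\mid d]&\text{if }7\mid m/d,\end{cases}
\end{equation}
where $[3\mid d]$ is $1$ if $3$ divides $d$ and $0$ otherwise. The term $d=m$ shows that $N_m>4^m/(7m)$. The first values are listed in Table~\ref{tab:N}.

\begin{theorem}\label{thm:main}
Let $m\geq3$ be odd and let $F$ be a triprojective APN permutation in dimension $n=3m$. There are $2^n-1$ explicit linear maps $L_v$ of rank $2$ such that $G_v=(F^{-1}+L_v)^{-1}$ is an almost bent permutation of algebraic degree $4$. The permutations $G_v$ fall into exactly $N_m$ EA-classes, none of which contains $F$ or $F^{-1}$. Hence there are more than $\frac{3}{7n}2^{2n/3}$ pairwise EA-inequivalent APN permutations of $\F_2^n$.
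\end{theorem}

\begin{theorem}\label{thm:complete}
Suppose in addition that $3\nmid m$, and let $L$ be a linear map of rank $1$ or $2$. Then $F^{-1}+L$ is a permutation if and only if $L$ is one of the maps $L_v$.
\end{theorem}

\begin{theorem}\label{thm:nine}
The CCZ-class of $F_0$ consists of exactly $27$ EA-classes, and that of $F_1$ of exactly $28$. In both cases, exactly $13$ EA-classes contain permutations, and these permutations form exactly $24$ classes under affine equivalence. Each of them is affine equivalent to $F_i^{-1}+L$ or to its inverse, for a linear map $L$ of rank $0$ or $2$.
\end{theorem}

Before Theorem~\ref{thm:nine}, the numbers of EA-classes were known to lie between $12$ and $4758$, and between $19$ and $5150$~\cite{BCLP}. Its proof uses the thickness spectra of $F_0$ and $F_1$ computed in~\cite{BCLP}. No other computer result is used in this paper.

Adding a linear map of rank $2$ to the inverse is Budaghyan's idea~\cite{Bud}, and it was carried over to $F_0$ and $F_1$ in~\cite{BCLP}. Our new observation is that the ortho-derivative of a triprojective permutation is linear on every line of a hidden $\F_8$-structure. This gives one admissible map $L_v$ for each nonzero vector $v$. For a Gold function, multiplications permute the nonzero vectors transitively. Here the linear automorphism group has order only $7m(2^m-1)$, so that exponentially many orbits remain.

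We stress that the permutations obtained from a given $F$ are CCZ-equivalent to $F$. We find no new CCZ-class, and the existence of APN permutations in even dimension $n\geq8$ remains open.

\begin{table}[ht]
\centering
\caption{\label{tab:N}The number of EA-classes of the permutations $G_v$.}
\begin{tabular}{lrrrrrr}
\toprule
$n=3m$ & 9 & 15 & 21 & 27 & 33 & 39\\ \midrule
$N_m$ & 5 & 31 & 337 & 4173 & 54499 & 737551\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

Let $V$ be an $n$-dimensional $\F_2$-vector space with an inner product $\langle\cdot,\cdot\rangle$. The \emph{graph} of $F\colon V\to V$ is $\Gamma_F=\{(x,F(x))\mid x\in V\}$. Two functions are \emph{CCZ-equivalent} if an affine bijection of $V\times V$ maps one graph onto the other. They are \emph{EA-equivalent} if this bijection can be chosen with a linear part that preserves $\{0\}\times V$. They are \emph{affine equivalent} if the linear part can be chosen to preserve $V\times\{0\}$ as well. We write $\Aut(F)$ for the group of affine bijections of $V\times V$ that preserve $\Gamma_F$. It acts on linear subspaces through linear parts.

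The function $F$ is \emph{APN} if $F(x+a)+F(x)=b$ has at most two solutions whenever $a\neq0$. It is \emph{almost bent} if all Walsh coefficients of its non-trivial components lie in $\{0,\pm2^{(n+1)/2}\}$. Both properties are CCZ-invariant, and a quadratic APN function in odd dimension is almost bent~\cite{CCZ}.

Now let $F$ be a quadratic APN permutation with $F(0)=0$, in odd dimension. Its polar map
\[B(x,y)=F(x+y)+F(x)+F(y)\]
is alternating and $\F_2$-bilinear. For $x\neq0$, the image of $B(x,\cdot)$ is a hyperplane. Its nonzero normal vector is denoted by $\pi(x)$, and we put $\pi(0)=0$. The map $\pi$ is the \emph{ortho-derivative} of $F$~\cite{CCP}. Every alternating form $\langle w,B(\cdot,\cdot)\rangle$ is degenerate because $n$ is odd. So $\pi$ is surjective, hence bijective, and the radical of $\langle\pi(x),B(\cdot,\cdot)\rangle$ is $\{0,x\}$ for $x\neq 0$. Since $F$ is injective, the coset $F(x)+B(x,V)$ does not contain $0$, and therefore
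\begin{equation}\label{eq:one}
\langle\pi(x),F(x)\rangle=1\qquad(x\neq0).
\end{equation}
Consequently, the sums of two distinct points of $\Gamma_F$ form the set
\[\Delta=\{(a,b)\mid a\neq0,\ \langle\pi(a),b\rangle=1\}.\]
For every $c\in V$, the \emph{translation} $\tau_c\colon(a,b)\mapsto(a+c,\,b+B(a,c)+F(c))$ belongs to $\Aut(F)$.

\begin{fact}[{\cite{DE}; see \cite[Section 2]{KZ1}}]\label{fact:DE}
If $F$ is a quadratic APN function and $n\geq4$, then every element of $\Aut(F)$ preserves $\{0\}\times V$.
\end{fact}

\section{The Triprojective Permutations}

From now on, $m\geq3$ is odd, $K=\F_{2^m}$, and $\sigma$ generates the Galois group of $K$ over $\F_2$. We take $V=K^3$ with its dot product and cross product, and we set $\langle a,b\rangle=\Tr(a\cdot b)$. Let $T\colon V\to V$ be $\sigma$-semilinear and \emph{irreducible}, which means that no $K$-subspace of dimension $1$ or $2$ is invariant under $T$. Any three consecutive vectors $T^jx$ with $x\neq0$ then form a $K$-basis of $V$.

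By~\cite[Lemmas 1 and 2]{MLH}, such maps exist for all $m$ and $\sigma$, and the triprojective permutations are, up to linear equivalence, the functions
\begin{equation}\label{eq:F}
F(x)=x\times Tx,\qquad\text{with polar map}\qquad B(x,y)=x\times Ty+y\times Tx.
\end{equation}
Multiplying $T$ by a scalar multiplies $F$ by the same scalar. As every element of $K$ is a cube, we may assume that
\begin{equation}\label{eq:det}
\det(Ta,Tb,Tc)=\det(a,b,c)^\sigma .
\end{equation}
The following result is from~\cite{GK}. We include a short proof.

\begin{lemma}
The function $F$ is an APN permutation.
\end{lemma}
\begin{proof}
Suppose that $B(x,y)=0$. Taking dot products with $x$ and with $y$ gives $\det(x,y,Tx)=\det(x,y,Ty)=0$. If $x,y$ were $K$-independent, they would span an invariant plane. So, for $x\neq0$, we have $y=\lambda x$ and $(\lambda^\sigma+\lambda)F(x)=0$. Since $F(x)\neq0$, this gives $\lambda\in\F_2$, and $F$ is APN.

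If $F(x)=F(y)\neq0$, then $x,Tx$ and $y,Ty$ span the same $K$-plane $U$. Both $x$ and $y$ lie on the line $U\cap T^{-1}U$. Thus $y=\lambda x$ with $\lambda^{\sigma+1}=1$, and $\lambda=1$ because $m$ is odd.
\end{proof}

We need two further known results.

\begin{fact}[{\cite{Dem}; see \cite[Lemma 2]{MLH}}]\label{fact:E}
The $K$-linear maps that commute with $T$ form a field $E=\F_2[T^m]$ with eight elements.
\end{fact}

The characteristic polynomial over $K$ of an element $\alpha\in E$ is fixed by $\sigma$, since $\alpha$ commutes with $T$. For $\alpha\notin\F_2$, it is therefore the minimal polynomial of $\alpha$ over $\F_2$. Such an $\alpha$ has three distinct eigenvalues, all in $\F_8\setminus\F_2$. Put
\[\G=\{\lambda\alpha T^i\mid\lambda\in K^*,\ \alpha\in E^*,\ 0\leq i<m\}.\]
This is a group of order $7m(2^m-1)$, and it commutes with $E$. For each $g\in\G$, formula~\eqref{eq:F} shows that $F\circ g=g^*\circ F$ for a semilinear bijection $g^*$. We identify $g$ with $(g,g^*)\in\Aut(F)$.

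\begin{fact}[{\cite[Theorem 3 and Section 3]{MLH}}]\label{fact:aut}
There are exactly $7m(2^m-1)$ pairs $(g,h)$ of $\F_2$-linear bijections of $V$ such that $F\circ g+h\circ F$ is $\F_2$-linear.
\end{fact}

By Facts~\ref{fact:DE} and~\ref{fact:aut}, every element of $\Aut(F)$ is of the form $\tau_c\circ g$ with $c\in V$ and $g\in\G$.

\begin{lemma}\label{lem:pi}
Put $\Psi(w,x)=w\times Tx+T^{-1}w\times T^{-1}x$. Then
\begin{equation}\label{eq:Psi}
\langle w,B(x,c)\rangle=\langle c,\Psi(w,x)\rangle\qquad\text{for all }w,x,c\in V.
\end{equation}
For nonzero $w$ and $x$, we have $w=\pi(x)$ if and only if $\Psi(w,x)=0$. Moreover,
\[\pi(\alpha x)=\alpha\,\pi(x)\quad(\alpha\in E),\qquad \pi(\lambda x)=\lambda^{-(\sigma+1)}\pi(x)\quad(\lambda\in K^*).\]
\end{lemma}
\begin{proof}
By~\eqref{eq:det}, we have $\Tr\det(w,x,Tc)=\Tr\det(T^{-1}w,T^{-1}x,c)$. This gives~\eqref{eq:Psi} and the criterion. For $\alpha\in E^*$, the vector $\Psi(\alpha w,\alpha x)$ is the image of $\Psi(w,x)$ under the cofactor matrix of $\alpha$. Finally, $\Psi(\lambda^{-(\sigma+1)}w,\lambda x)=\lambda^{-1}\Psi(w,x)$.
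\end{proof}

\section{Exploring the CCZ-Class}

\subsection{Tools for Partitioning the Class}

We use the method of Canteaut and Perrin~\cite{CP}, in dual form. An $n$-dimensional $\F_2$-subspace $Y$ of $V\times V$ is called \emph{admissible} if $Y\cap\Delta=\emptyset$. Equivalently, each coset of $Y$ meets $\Gamma_F$ exactly once. This holds if and only if the Walsh transform of $F$ vanishes on $Y^\perp\setminus\{0\}$.

\begin{lemma}\label{lem:orbits}
The EA-classes in the CCZ-class of $F$ correspond bijectively to the orbits of $\Aut(F)$ on admissible subspaces. The affine equivalence classes of permutations correspond bijectively to its orbits on ordered pairs of complementary admissible subspaces.
\end{lemma}
\begin{proof}
Let $A$ be an affine bijection of $V\times V$ with linear part $A_0$. Then $A(\Gamma_F)$ is a graph if and only if $Y_A=A_0^{-1}(\{0\}\times V)$ is admissible. It is the graph of a permutation if and only if $A_0^{-1}(V\times\{0\})$ is admissible too. An affine bijection $C$ maps $A(\Gamma_F)$ onto $A'(\Gamma_F)$ if and only if $A'^{-1}CA\in\Aut(F)$. It preserves $\{0\}\times V$ if and only if $A'^{-1}CA$ maps $Y_A$ to $Y_{A'}$. The same argument applies to $V\times\{0\}$.
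\end{proof}

\begin{definition}
An $\F_2$-subspace $X$ of $V$ is \emph{closed} if $\pi(X)$ is an $\F_2$-subspace. A \emph{closed plane} is a closed subspace of $\F_2$-dimension $2$. For closed $X$, we denote by $\mathcal{L}(X)$ the space of $\F_2$-bilinear forms $\beta$ on $\pi(X)\times X$ with $\beta(\pi(x),x)=0$ for all $x\in X$.
\end{definition}

The next lemma is a special case of the parametrization of Walsh zero spaces given by Bellini~\cite{Bel}. The proof is short in our setting.

\begin{lemma}\label{lem:param}
The admissible subspaces are the spaces
\[Y(X,\beta)=\{(x,b)\mid x\in X,\ \langle w,b\rangle=\beta(w,x)\text{ for all }w\in\pi(X)\}\]
with $X$ closed and $\beta\in\mathcal{L}(X)$, and different pairs $(X,\beta)$ give different spaces. The translation $\tau_c$ fixes $X$ and adds the form $(w,x)\mapsto\langle c,\Psi(w,x)\rangle$ to $\beta$. The space $Y(X,\beta)$ is complementary to $V\times\{0\}$ if and only if $\beta$ is non-degenerate.
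\end{lemma}
\begin{proof}
Let $Y$ be admissible. Let $X$ be its projection to the first factor and let $U=\{b\mid(0,b)\in Y\}$, so that $|U^\perp|=|X|$. For $x\in X$, the vectors $b$ with $(x,b)\in Y$ form a coset of $U$, and all of them are orthogonal to $\pi(x)$. Hence $\pi(X)\subseteq U^\perp$, with equality because $\pi$ is injective. Now put $\beta(w,x)=\langle w,b\rangle$ for any $b$ with $(x,b)\in Y$. The converse and the other claims follow from the definitions and~\eqref{eq:Psi}.
\end{proof}

The dimension of $X$ is the \emph{thickness} of $Y(X,\beta)^\perp$ in the sense of~\cite{CP}. It is invariant under $\Aut(F)$, so we can speak of the thickness of an admissible subspace or of an EA-class. The classes of $F$ and $F^{-1}$ belong to $\{0\}\times V$ and $V\times\{0\}$, and they have thickness $0$ and $n$.

For a linear map $L\colon V\to V$, the function $F^{-1}+L$ is a permutation if and only if $\{(Lb,b)\mid b\in V\}$ is admissible. In that case, this subspace represents the EA-class of $(F^{-1}+L)^{-1}$, and its projection $X$ is the image of $L$.

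\begin{lemma}\label{lem:small}
\begin{enumerate}
\item Every $X$ of dimension $1$ is closed and has $\mathcal{L}(X)=\{0\}$. The EA-classes of thickness $1$ correspond to the orbits of $\G$ on $V\setminus\{0\}$.
\item An $\F_2$-subspace $X$ of dimension $2$ is closed if and only if $\pi$ is additive on it. In that case $\mathcal{L}(X)$ has exactly one nonzero element, and this element is non-degenerate. The EA-classes of thickness $2$ correspond to the orbits of $\G$ on closed planes.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is immediate. For the second, three distinct nonzero vectors form a subspace together with $0$ if and only if their sum is $0$. If $\pi$ is additive on $X$, it identifies $\mathcal{L}(X)$ with the space of alternating forms on $X$. For a basis $x_1,x_2$ of $X$ we have $\Psi(\pi(x_1),x_2)\neq0$, so some translation exchanges the two elements of $\mathcal{L}(X)$. Now apply Lemmas~\ref{lem:orbits} and~\ref{lem:param}.
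\end{proof}

\subsection{Permutations from Closed Planes}

\begin{proposition}\label{prop:perm}
Let $X$ be a closed plane with basis $x_1,x_2$, and define
\[L_X(b)=\langle\pi(x_2),b\rangle\,x_1+\langle\pi(x_1),b\rangle\,x_2 .\]
Then $F^{-1}+L_X$ is a permutation, and its inverse has algebraic degree $4$. No other linear map with image $X$ can be added to $F^{-1}$ so as to give a permutation.
\end{proposition}
\begin{proof}
Let $f_i(x)=\langle\pi(x_i),F(x)\rangle$, and let $\omega_i$ be the polar form of $f_i$. The radicals of $\omega_1$, $\omega_2$ and $\omega_1+\omega_2$ are spanned by $x_1$, $x_2$ and $x_1+x_2$. Hence
\[\ell:=\omega_1(x_2,\cdot)=\omega_2(x_1,\cdot)\]
is a nonzero linear form that vanishes on $X$. By~\eqref{eq:one}, we have $f_1(x_1)=f_2(x_2)=(f_1+f_2)(x_1+x_2)=1$, and so $f_1(x_2)+f_2(x_1)=1$. Put $e(x)=\ell(x)+f_1(x_2)$. For $s_1,s_2\in\F_2$ and $y=x+s_1x_1+s_2x_2$, we get
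\[f_1(y)=f_1(x)+s_1+e(x)s_2,\qquad f_2(y)=f_2(x)+(e(x)+1)s_1+s_2 .\]
Let $P=(F^{-1}+L_X)\circ F$, so that $P(y)=y+f_2(y)x_1+f_1(y)x_2$. Writing $e,f_1,f_2$ for their values at $x$, we obtain
\[P(y)=x+(f_2+es_1+s_2)\,x_1+(f_1+s_1+(e+1)s_2)\,x_2 .\]
This equals $x$ for
\[s_1=f_1+(e+1)f_2,\qquad s_2=f_2+ef_1 .\]
Thus $P$ is onto, and $F^{-1}+L_X$ is a permutation. Its inverse $G=F\circ P^{-1}$ is given by
\begin{equation}\label{eq:G}
G(x)=F(x)+s_1\bigl(F(x_1)+B(x_1,x)\bigr)+s_2\bigl(F(x_2)+B(x_2,x)\bigr)+s_1s_2\,B(x_1,x_2).
\end{equation}
Since $s_1s_2=f_1f_2+f_2+e(f_1+f_2)$, the degree of $G$ is at most $4$.

On the affine hyperplane $e=0$, the function $G$ equals $f_1f_2\,B(x_1,x_2)$ plus terms of degree at most $3$, and $B(x_1,x_2)\neq0$. So it suffices to show that $\omega_1\wedge\omega_2$ is nonzero on $\ker\ell$. On $\ker\ell$, each of $\omega_1,\omega_2,\omega_1+\omega_2$ has radical $X$. Choose a symplectic basis $(a_i,b_i)_i$ for $\omega_1$ on $\ker\ell/X$. It has $(n-3)/2\geq3$ pairs. Suppose that $\omega_1\wedge\omega_2=0$. If $y,z$ are basis vectors from two different pairs and $(a_i,b_i)$ is a third pair, evaluation at $(a_i,b_i,y,z)$ gives $\omega_2(y,z)=0$. Evaluation at $(a_i,b_i,a_j,b_j)$ gives $\omega_2(a_i,b_i)=\omega_2(a_j,b_j)$. Hence $\omega_2\in\{0,\omega_1\}$ on $\ker\ell$, a contradiction.

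Finally, $\{(Lb,b)\mid b\in V\}$ is complementary to $V\times\{0\}$ and determines $L$. By Lemmas~\ref{lem:param} and~\ref{lem:small}, only one admissible subspace with projection $X$ has this property.
\end{proof}

\subsection{Exponentially Many EA-Classes}

Let $H$ be the set of elements of $E\cong\F_8$ with absolute trace $0$. For $v\in V\setminus\{0\}$, Lemma~\ref{lem:pi} shows that $\pi$ is additive on the line $Ev$. Hence $Hv$ is a closed plane, and we define
\[L_v=L_{Hv},\qquad G_v=(F^{-1}+L_v)^{-1}.\]
The permutation $G_v$ is given explicitly by~\eqref{eq:G}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:perm}, $G_v$ is a permutation of degree $4$. It is CCZ-equivalent to $F$, hence almost bent. Its EA-class has thickness $2$, so it contains neither $F$ nor $F^{-1}$.

The group $E^*$ permutes the seven $2$-dimensional $\F_2$-subspaces of $E$ regularly. So $v\mapsto Hv$ is a bijection from $V\setminus\{0\}$ to the set of $2$-dimensional $\F_2$-subspaces contained in an $E$-line. We have $g(Hv)=H(gv)$ for $g\in\G$. By Lemma~\ref{lem:small}, the functions $G_v$ and $G_{v'}$ are EA-equivalent if and only if $v'\in\G v$.

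It remains to count the orbits of $\G$ on $V\setminus\{0\}$. They correspond to the orbits of $\G/K^*$, a group of order $7m$, on the projective plane over $K$. Consider $S=\alpha T^i$ with $\alpha\in E^*$ and $0\leq i<m$. Put $d=\gcd(i,m)$ and $r=m/d$. Then
\[\varepsilon:=S^r=\alpha^r(T^m)^{i/d}\in E^*.\]
Let $N$ be the norm from $K$ to $\F_{2^d}$. If $Sx=\rho x$, then $\varepsilon x=N(\rho)x$. Conversely, let $\eta\in\F_{2^d}$ be an eigenvalue of $\varepsilon$ with an eigenspace of $K$-dimension $j$, and choose $\rho$ with $N(\rho)=\eta$. The $r$-th power of $\rho^{-1}S$ is the identity on this eigenspace. By Galois descent and Hilbert's Theorem~90, $S$ fixes exactly $(2^{dj}-1)/(2^d-1)$ projective points in it. So $S$ has $4^d+2^d+1$ fixed points if $\varepsilon=1$, and $3\,[3\mid d]$ fixed points otherwise.

If $7\nmid r$, exactly one of the seven choices of $\alpha$ gives $\varepsilon=1$. If $7\mid r$, none does, because $T^m$ has order $7$ and $\gcd(i/d,r)=1$. The number of fixed points, summed over $\alpha$, is therefore $f_m(d)$. There are $\varphi(m/d)$ values of $i$ with $\gcd(i,m)=d$, and Burnside's lemma gives~\eqref{eq:N}.
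\end{proof}

\begin{corollary}
For all but at most $7m\cdot4^m$ of the $8^m-1$ vectors $v$, the permutation $G_v$ has no non-trivial affine self-equivalence.
\end{corollary}
\begin{proof}
The affine self-equivalences of $G_v$ correspond to the elements $\tau_c\circ g$ of $\Aut(F)$ that preserve $V\times\{0\}$ and $\{(L_vb,b)\mid b\in V\}$. The first condition forces $c=0$, and the second then means $gv=v$. A $K$-linear element $g\neq1$ of $\G$ fixes at most a $K$-line. Any other $g\neq 1$ fixes at most $2^{3d}$ vectors, where $d$ is a proper divisor of $m$. So each $g\neq1$ fixes at most $2^m$ vectors.
\end{proof}

\subsection{The Classification of Closed Planes}

\begin{proposition}\label{prop:planes}
If $3\nmid m$, then every closed plane is contained in an $E$-line.
\end{proposition}
\begin{proof}
Let $x,x'$ be a basis of a closed plane, and put $w=\pi(x)$ and $w'=\pi(x')$.

\paragraph{The vectors $w$ and $w'$ are $K$-independent.}
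Otherwise, Lemma~\ref{lem:pi} gives $x'=\mu x$ with $\mu\in K\setminus\F_2$ and $1+\mu^{-(\sigma+1)}=(1+\mu)^{-(\sigma+1)}$. With $\mu_j=\mu^{\sigma^j}$, this reads
\[(1+\mu_0)(1+\mu_1)(1+\mu_0\mu_1)=\mu_0\mu_1 .\]
The relation is symmetric and stable under $\sigma$. So $\mu_0$ and $\mu_2$ are both roots of
\[\mu_1(1+\mu_1)Z^2+(1+\mu_1+\mu_1^2)Z+(1+\mu_1).\]
They are distinct because $m$ is odd. Hence $\mu_0\mu_1\mu_2=1$, and applying $\sigma$ gives $\mu_3=\mu_0$. As $3\nmid m$, we get $\mu\in\F_2$, a contradiction.

\medskip
Now let $s,t$ be indeterminates, and consider the vectors of linear forms
\[X_j=s\,T^jx+t\,T^jx',\qquad W_j=s\,T^jw+t\,T^jw'\qquad(j\in\mathbb{Z}).\]
We let $T$ and $\sigma$ act on coefficients, fixing $s$ and $t$. We claim that
\begin{equation}\label{eq:conic}
\Phi:=W_0\times X_1=W_{-1}\times X_{-1}.
\end{equation}
Both sides are vectors of binary quadratic forms, and by Lemma~\ref{lem:pi} they agree at $(1,0)$, $(0,1)$ and $(1,1)$. This proves the claim. By~\eqref{eq:one}, $\Phi$ vanishes at none of these three points. Each of $W_0,W_{-1},X_1,X_{-1}$ has dot product $0$ with $\Phi$. We distinguish three cases, according to the degree of the greatest common divisor of the entries of $\Phi$.

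\paragraph{Degree 2.}
Here $\Phi$ is a multiple of a constant vector. Let $U$ be the $K$-plane orthogonal to this vector. Then $w$ and $w'$ lie on the line $U\cap TU$, which we have excluded.

\paragraph{Degree 1.}
Here $\Phi$ is a linear form times $sa+tb$, with $K$-independent vectors $a,b$. Put $\nu_0=a\times b$ and $\nu_j=T^j\nu_0$. The vectors of linear forms orthogonal to $sa+tb$ make up a $K$-space of dimension $3$, which contains $s\nu_0$ and $t\nu_0$. Neither $W_0$ nor $W_{-1}$ lies in the span of these two, because $w,w'$ are independent. Hence
\[W_{-1}=cW_0+\lambda\nu_0,\qquad X_1=dW_0+\lambda'\nu_0,\qquad X_{-1}=d'W_{-1}+\lambda''\nu_0\]
for some $c\in K^*$, $d,d'\in K$ and linear forms $\lambda,\lambda',\lambda''$. Equation~\eqref{eq:conic} becomes
\[\Phi=\lambda'\,(W_0\times\nu_0)=c\lambda''\,(W_0\times\nu_0).\]
So $\lambda'=c\lambda''$, and $\lambda'$ has no zero in $\mathbb{P}^1(\F_2)$. Comparing $X_0=T^{-1}X_1$ with $X_0=TX_{-1}$, we find
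\[\kappa W_0=(\lambda')^{\sigma^{-1}}\nu_{-1}+d^{\sigma^{-1}}\lambda\,\nu_0+(\lambda'')^{\sigma}\nu_1\]
for a constant $\kappa$. The vectors $\nu_{-1},\nu_0,\nu_1$ form a basis, so $\kappa\neq0$. Applying $T$ shows that the $\nu_{-1}$-coordinate of $W_1$ is a scalar multiple of $(\lambda'')^{\sigma^2}$. On the other hand, $W_0=c^\sigma W_1+\lambda^\sigma\nu_1$. Comparing $\nu_{-1}$-coordinates, we see that $(\lambda')^{\sigma^{-1}}$ and $(\lambda')^{\sigma^2}$ are proportional. The zero of $\lambda'$ in $\mathbb{P}^1(K)$ is thus fixed by $\sigma^3$. As $3\nmid m$, it lies in $\mathbb{P}^1(\F_2)$, a contradiction.

\paragraph{Degree 0.}
Let $A$ be a vector of linear forms orthogonal to $\Phi$. Then $A=pW_0+qX_1$ with $p,q\in K(s,t)$. The vectors $p\Phi=A\times X_1$ and $q\Phi=W_0\times A$ have quadratic forms as entries. Since the entries of $\Phi$ are coprime, $p$ and $q$ are constants. So $W_0,W_{-1},X_1,X_{-1}$ lie in a $K$-space of dimension $2$, which is spanned by $W_{-1}$ and $W_0$. Shifting indices gives
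\[0\neq X_0\in\spn_K(W_{-2},W_{-1})\cap\spn_K(W_0,W_1).\]
Hence $W_{-2},W_{-1},W_0,W_1$ are $K$-dependent. The first three are independent, so $W_1$ is a $K$-linear combination of them. Let $\alpha$ be the $K$-linear map with $\alpha T^jw=T^jw'$ for $j=-2,-1,0$. The same equality then holds for $j=1$, so $\alpha$ commutes with $T$. Thus $\alpha\in E$ and $w'=\alpha w$. By Lemma~\ref{lem:pi}, we conclude that $x'=\alpha x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
If $F^{-1}+L$ is a permutation, then the image $X$ of $L$ is closed and $\mathcal{L}(X)$ contains a non-degenerate form. By Lemma~\ref{lem:small}, the rank of $L$ is not $1$. If it is $2$, then $X=Hv$ for some $v$ by Proposition~\ref{prop:planes}, and $L=L_v$ by Proposition~\ref{prop:perm}. The converse is part of Theorem~\ref{thm:main}.
\end{proof}

\section{The CCZ-Classes of $F_0$ and $F_1$}

We now take $m=3$ and prove Theorem~\ref{thm:nine}. Let $K=\F_2(\theta)$ with $\theta^3=\theta+1$, and define
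\[S(x,y,z)=(z^2,x^2,y^2),\qquad T=\diag(\gamma,\gamma^2,\gamma^4)\,S,\qquad\gamma\in\{\theta,\theta^3\}.\]
Then $T^3=\diag(\gamma^3,\gamma^6,\gamma^{12})$ does not have the eigenvalue $1$. An invariant line or plane would produce this eigenvalue, on the line or on the quotient, so $T$ is irreducible. The two choices of $\gamma$ give the two irreducible cubics over $\F_2$ as characteristic polynomials of $T^3$. By~\cite[Theorem 1]{MLH}, they give the two CCZ-classes of triprojective functions in dimension $9$, and by~\cite{LK} these are the classes of $F_0$ and $F_1$. We have
\[E=\{\diag(\epsilon,\epsilon^2,\epsilon^4)\mid\epsilon\in K\},\qquad\G=D\rtimes\langle S\rangle,\qquad D=K^*E^*,\qquad|\G|=147 .\]
The map $S$ has order $3$ and commutes with $T$ and with the cross product. Hence it commutes with $\pi$.

Table~\ref{tab:nine} shows the numbers of admissible subspaces, which were computed in~\cite[Section 3.2]{BCLP}, and the numbers of EA-classes, which we now determine.

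\begin{table}[ht]
\centering
\caption{\label{tab:nine}The CCZ-classes of $F_0$ and $F_1$. No other thickness occurs.}
\begin{tabular}{lrrrrrr}
\toprule
thickness & 0 & 1 & 2 & 3 & 9 & total\\ \midrule
admissible subspaces for $F_0$ & 1 & 511 & 2590 & 1144 & 512 & 4758\\
admissible subspaces for $F_1$ & 1 & 511 & 2590 & 1536 & 512 & 5150\\ \midrule
EA-classes for $F_0$ & 1 & 5 & 11 & 9 & 1 & 27\\
EA-classes for $F_1$ & 1 & 5 & 11 & 10 & 1 & 28\\
contain permutations & yes & no & yes & no & yes & \\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Thickness 0, 1 and 9.}
There is one class of thickness $0$, and by Lemma~\ref{lem:small} there are $N_3=5$ classes of thickness $1$. The $512$ images of $V\times\{0\}$ under translations are distinct. They account for all admissible subspaces of thickness $9$, and they give one class.

\paragraph{Thickness 2.}
By Lemma~\ref{lem:small}, there are $2590/2=1295$ closed planes. We count their orbits with Burnside's lemma.

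An element of order $7$ that stabilizes a $2$-dimensional $\F_2$-subspace fixes it pointwise. A non-identity element of $D$ has at most one diagonal entry equal to $1$, and exactly $18$ of them have such an entry. Each of these $18$ elements stabilizes the seven $2$-dimensional subspaces of a coordinate axis. These are closed, because the axes are $E$-lines.

An element $\lambda\alpha S^{\pm1}$ with $\lambda\in K^*$ and $\alpha\in E^*$ has cube $\alpha^3$. If $\alpha\neq1$, this cube has order $7$ and fixes no nonzero vector, so the element stabilizes no plane. The $14$ elements with $\alpha=1$ are conjugate to $S^{\pm1}$. The fixed space of $S$ has $\F_2$-dimension $3$, and $\ker(1+S+S^2)$ has dimension $6$. So $S$ stabilizes exactly $7+21$ subspaces of dimension $2$. If $f$ of them are closed, the number of orbits is
\[\frac{1295+18\cdot7+14f}{147}.\]
This is an integer only for $f\equiv14\pmod{21}$. Since $0\leq f\leq28$, we get $f=14$, and there are $11$ classes.

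\paragraph{Thickness 3: the lines.}
By Lemma~\ref{lem:pi}, $\pi$ is additive on each $E$-line. It is also additive on each $K$-line, because $\lambda^{-3}=\lambda^4$ in $K^*$. There are $73$ lines of each kind, and only the three axes are of both kinds. This gives $143$ closed subspaces $X$ of dimension $3$.

For such an $X$, the space $\mathcal{L}(X)$ is identified with the eight alternating forms on $X$, all of which are degenerate. The trilinear form $(x,y,c)\mapsto\langle\pi(x),B(y,c)\rangle$ on $X$ is alternating, and it is the third derivative of $x\mapsto\langle\pi(x),F(x)\rangle$. This function has weight $7$ by~\eqref{eq:one}, so it has degree $3$ and the trilinear form is nonzero. Hence the translations $\tau_c$ with $c\in X$ act transitively on $\mathcal{L}(X)$.

The group $\G$ has $N_3=5$ orbits on $K$-lines and five orbits on $E$-lines, and the axes form one common orbit. We obtain $9$ EA-classes, represented by $8\cdot143=1144$ admissible subspaces. For $F_0$ there are no others.

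\paragraph{Thickness 3: one more class.}
Take $\gamma=\theta$. Then
\[T(x,y,z)=(\theta z^2,\theta^2x^2,\theta^4y^2),\qquad T^{-1}(x,y,z)=(\theta^6y^4,\theta^5z^4,\theta^3x^4).\]
Consider the vectors
\[v=(\theta^6,\theta^5,\theta^3),\qquad u=(\theta^6,1,\theta),\qquad v'=(\theta^5,\theta^3,\theta^6),\qquad u'=(\theta^3,\theta,\theta^3).\]
The map $S$ fixes $v$ and $v'$, and $1+S+S^2$ annihilates $u$ and $u'$. For each of the following pairs $(w,x)$, both $w\times Tx$ and $T^{-1}w\times T^{-1}x$ equal the vector shown:
\[(v',v):\ (\theta^4,\theta,\theta^2),\qquad(v'+u',u):\ (0,\theta^2,\theta^5),\qquad(u',v+u):\ (\theta^6,\theta^2,\theta^2).\]
By Lemma~\ref{lem:pi}, it follows that
\begin{equation}\label{eq:extra}
\pi(v)=v',\qquad\pi(S^ju)=v'+S^ju',\qquad\pi(v+S^ju)=S^ju'\qquad(j=0,1,2).
\end{equation}
So the $\F_2$-span $X$ of $v,u,Su$ is closed, and $\pi(X)$ is spanned by $v',u',Su'$. As $\pi$ is not additive on $X$, this space is not one of the $143$ lines. Hence $\gamma=\theta$ gives the class of $F_1$.

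By~\eqref{eq:extra}, the forms in $\mathcal{L}(X)$ are those whose matrices in these bases are
\[\begin{pmatrix}0&a&b\\a&a&c\\b&c&b\end{pmatrix},\qquad a,b,c\in\F_2 .\]
All eight matrices are singular. The vectors
\[\Psi(u',v)=(\theta^3,1,\theta^4),\qquad\Psi(Su',v)=(\theta,\theta^6,1),\qquad\Psi(u',Su)=(\theta,1,0)\]
are $\F_2$-independent. By Lemma~\ref{lem:param}, the translations are therefore transitive on $\mathcal{L}(X)$.

An element of order $7$ that stabilizes $X$ either fixes it pointwise or permutes its nonzero vectors transitively. Elements of $D$ are diagonal, $v$ has no zero coordinate, and $v+u=(0,\theta^4,1)$, so neither is possible. Thus the stabilizer of $X$ in $\G$ is $\langle S\rangle$, and its orbit has length $49$. We obtain one more EA-class, represented by $8\cdot49=392$ admissible subspaces. Since $1144+392=1536$, the list for $F_1$ is complete.

\paragraph{The permutations.}
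If two admissible subspaces are complementary, their thicknesses add up to at least $9$. So one of them has thickness $9$, and after a translation it is $V\times\{0\}$. The other one is then $Y(X,\beta)$ with $\beta$ non-degenerate. We have seen that all forms are degenerate in thickness $1$ and $3$. In thickness $9$ they are degenerate too, because $B(c,c)=0$. This leaves $\{0\}\times V$ and one subspace for each closed plane.

Exactly $1+11+1=13$ EA-classes therefore contain permutations. The stabilizer of $V\times\{0\}$ in $\Aut(F)$ is $\G$, and it has $1+11$ orbits on the admissible complements. Taking both orders into account, Lemma~\ref{lem:orbits} gives $24$ affine equivalence classes of permutations. They are represented by $F^{-1}$, the permutations $F^{-1}+L_X$, and the inverses of these. Finally, the permutations $F_i$ and $F$ are both quadratic, while $G=(F^{-1}+L_X)^{-1}$ has degree $4$. Two CCZ-equivalent quadratic APN functions are EA-equivalent~\cite{Yos}, so $F_i$ has thickness $0$ and is affine equivalent to $F$. This completes the proof of Theorem~\ref{thm:nine}.\qed

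\section{Conclusion and Open Problems}

The CCZ-class of a triprojective APN permutation contains exponentially many pairwise EA-inequivalent permutations. They all arise from adding a linear map of rank $2$ to the inverse. In dimension $9$, this operation and inversion produce every permutation in the CCZ-classes of $F_0$ and $F_1$, up to affine equivalence.

For $m>3$, we have not classified the closed subspaces of dimension greater than $2$. We expect that, for $3\nmid m$, the number of EA-classes containing permutations is exactly $N_m+2$. For $3\mid m$, it would be interesting to count the closed planes that are excluded in the proof of Proposition~\ref{prop:planes}. The main question left open is whether the number of CCZ-classes of APN permutations also grows faster than linearly in $n$.

\end{document}
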